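\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\bH{\mathbb H}
\def\bA{\mathbb A}
\def\bF{\mathbb F}
\def\bM{\mathbb M}
\def\bS{\mathbb S}
\def\Dt{\partial_t}
\def\eb{\varepsilon}

\begin{document}
\title[Jordan cells and inertial manifolds]{Jordan cells and inertial manifolds: a short proof of the sharp gap condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Kostianko and Zelik on inertial manifolds for semilinear parabolic systems with Jordan cells in the leading part. The existence of the manifold and the sharpness of the spectral gap condition both follow from the factorization of one quadratic polynomial. No Fourier transform in time, singular values or optimization of the weight are needed.
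\end{abstract}
\maketitle

\section{Introduction}\label{s0}
An inertial manifold (IM) reduces the long-time behaviour of a dissipative PDE to a finite system of ODEs. It is a finite-dimensional invariant Lipschitz graph such that every trajectory approaches, at an exponential rate, a trajectory lying on the graph. Its construction usually requires a large gap in the spectrum of the linear part, see the survey \cite{Z}.

Let $A$ be a positive self-adjoint operator with compact inverse in a Hilbert space $H$. Let $\lambda_1\le\lambda_2\le\cdots$ be its eigenvalues, $\{e_k\}$ an orthonormal base of eigenvectors, $P_n$ the orthoprojector to $\operatorname{span}\{e_1,\dots,e_n\}$ and $Q_n:=1-P_n$. For the equation $\Dt u+Au=F(u)$, where $F:H\to H$ has Lipschitz constant $L$, the sharp gap condition is $\lambda_{n+1}-\lambda_n>2L$. This is due to Miklav\v ci\v c \cite{Mik} and Romanov \cite{Rom}.

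The transform introduced by Kwak \cite{Kwak} for the 2D Navier--Stokes equations leads, after some modification, to systems of the form
\begin{equation}\label{0.eq}
\Dt\xi+\bA\xi=\bF(\xi),\qquad
\bA:=\begin{pmatrix}1&1\\0&1\end{pmatrix}A,\qquad \xi=(u,v)^t\in\bH:=H\times H.
\end{equation}
Here $\bH$ carries the norm $|\xi|^2:=\|u\|_H^2+\|v\|_H^2$, and the projectors act componentwise. Kostianko and Zelik \cite{KZ} showed that the Jordan cells change the gap condition completely, and they found its sharp form. To state it, we fix $n\in\mathbb N$ and put
\begin{gather}
a:=\lambda_n,\qquad b:=\lambda_{n+1},\qquad R:=\sqrt{a^2-ab+b^2},\notag\\
K:=\frac{(b-a)^2}{a+b+2R},\qquad \theta:=\frac{2(a+b)-R}3.\label{0.K}
\end{gather}

\begin{theorem}[{\cite[Theorem 1.1]{KZ}}]\label{Th.main}
Let $\bF:\bH\to\bH$ be globally Lipschitz with constant $L<K$. Then \eqref{0.eq} has a $2n$-dimensional IM with the base $P_n\bH$ and the tracking exponent $\theta$. The condition is sharp: for every $L>K$, there is a linear map $\bF$ of norm at most $L$ for which \eqref{0.eq} has no IM with this base.
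\end{theorem}

The purpose of this note is to give a simpler proof of this theorem. The same proof covers its companion for nonlinearities of a special form.

\begin{theorem}[{\cite[Theorem 1.2]{KZ}}]\label{Th.main1}
In the class of nonlinearities $\bF(u,v)=(0,F(u))^t$, both assertions of Theorem \ref{Th.main} hold with \eqref{0.K} replaced by
\begin{equation}\label{0.K1}
K:=(\sqrt b-\sqrt a)^2,\qquad\theta:=\sqrt{ab}.
\end{equation}
\end{theorem}

The proof in \cite{KZ} follows \cite{Mik} and \cite{CKZ} in using the Perron method in a weighted $L^2$-space. Its main part is the exact computation of the norm of the linear solution operator. After the Fourier transform in time, one finds the least singular value of a complex $2\times2$ matrix, studies its monotonicity in the frequency, the eigenvalue and the weight, and solves an equation for the best weight. For sharpness, $K$ is found again by a separate computation, and a pair of complex eigenvalues is created. Anikushin \cite{An} later placed such results in a general theory based on the Frequency Theorem, where a resolvent bound along a vertical line is the hypothesis to be checked. We also mention the work of Sun \cite{Sun}, who approaches a non-self-adjoint system through its negatively bounded solutions.

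Our proof rests on the identity
\begin{equation}\label{0.id}
(\lambda-\theta)^2-K(K+\lambda)=(\lambda-a)(\lambda-b),\qquad\lambda\in\R.
\end{equation}
The right-hand side is \emph{non-negative} on the spectrum of $A$. Together with the Cauchy--Schwarz inequality, this gives the sharp linear estimate for all modes at once. The right-hand side also \emph{vanishes} at both ends of the gap. This gives a resonance between the modes $n$ and $n+1$, which rules out invariant Lipschitz graphs.

The remaining tools are known. We keep the weighted Perron method of \cite{Mik,Z,KZ}, and write it with the usual Green function and a jump at $t=0$. One contraction lemma then yields both the graph and the tracking property, without cut-off functions or parabolic smoothing. The term $-K(v,u)^t$ in our counterexample is taken from \cite{KZ}, but we replace the rotation used there by a one-way coupling. Resonances are a classical obstruction to the regularity of invariant manifolds, see e.g.\ \cite{CLS}.

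Section \ref{s1} contains the proof of \eqref{0.id} and the linear estimate. Both theorems are proved in Section \ref{s2}. No result of the cited papers is used.

\section{The key estimate for the linear problem}\label{s1}
We begin with the algebra.

\begin{lemma}\label{Lem.id}
The numbers \eqref{0.K} satisfy \eqref{0.id}. If $K>0$, then $a<\theta<b$.
\end{lemma}
\begin{proof}
Since $4R^2-(a+b)^2=3(b-a)^2$, we have $K=(2R-a-b)/3$. Hence
$$
2\theta+K=a+b,\qquad(\theta-K)(\theta+K)=(a+b-R)\,\frac{a+b+R}3=ab,
$$
so the two sides of \eqref{0.id} have the same coefficients. If $K>0$, the choice $\lambda=\theta$ gives $(\theta-a)(\theta-b)=-K(K+\theta)<0$.
\end{proof}

In the rest of this section $K>0$. For a scalar or vector function on $\R$, we put
$$
\|z\|^2:=\int_\R e^{2\theta t}|z(t)|^2\,dt,
$$
and we denote by $X$ the Hilbert space of functions $z:\R\to\bH$ with $\|z\|<\infty$. We write $u_k:=(u,e_k)$. Solutions are understood in the usual mild sense: they are continuous in $\bH$ and their coefficients solve the corresponding ODEs.

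The linear part of \eqref{0.eq} generates the semigroup
$$
e^{-\bA t}=\begin{pmatrix}1&-At\\0&1\end{pmatrix}e^{-At}.
$$
On the $k$th mode this formula makes sense for all $t\in\R$, and the norm is at most $(1+\lambda_k|t|)e^{-\lambda_kt}$. Define the Green function by
$$
G(t):=e^{-\bA t}Q_n\ \ \text{for }t>0,\qquad G(t):=-e^{-\bA t}P_n\ \ \text{for }t<0.
$$
Since $(1+|s|)e^{-s}$ decreases on $\R$ and $a<\theta<b$, there are $C,\delta>0$ such that
\begin{equation}\label{1.G}
e^{\theta t}|G(t)\eta|\le Ce^{-\delta|t|}|\eta|,\qquad t\ne0,\ \ \eta\in\bH.
\end{equation}

We consider the linear equation on the two half-lines with a prescribed jump:
\begin{equation}\label{1.lin}
\Dt z+\bA z=h\ \ \text{for }t\ne0,\qquad z(+0)-z(-0)=\eta.
\end{equation}

\begin{prop}\label{Prop.lin}
For all $h\in X$ and $\eta\in\bH$, the function $z:=G*h+G\eta$ is the unique solution of \eqref{1.lin} in $X$. It satisfies
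\begin{align}
\|z\|&\le K^{-1}\|h\|+C|\eta|,\label{1.key}\\
e^{\theta t}|z(t)|&\le C(\|h\|+|\eta|),\qquad t\neq0,\label{1.sup}
\end{align}
where $C$ depends only on $a$ and $b$.
\end{prop}
\begin{proof}
In view of \eqref{1.G}, Young's inequality gives $z\in X$ and the Cauchy--Schwarz inequality gives \eqref{1.sup}. The convolution $G*h$ is continuous and $G\eta$ has the jump $Q_n\eta+P_n\eta=\eta$, so $z$ solves \eqref{1.lin} by variation of constants in each mode. The difference of two solutions solves the homogeneous equation on all of $\R$. Its coefficients are polynomials multiplied by $e^{-\lambda_kt}$, so it belongs to $X$ only if it is zero.

Since $\|G\eta\|\le C|\eta|$, it remains to prove \eqref{1.key} for $\eta=0$. Let scalar functions $y,\varphi$ of finite norm satisfy $y'+\lambda_ky=\varphi$ on $\R$. Then $e^{\theta t}y\in H^1(\R)$. Multiplying the equation by $e^{2\theta t}y$ and integrating, we get $|\lambda_k-\theta|\,\|y\|\le\|\varphi\|$. As $\lambda_k\notin(a,b)$, identity \eqref{0.id} implies
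\begin{equation}\label{1.scalar}
K(K+\lambda_k)\|y\|^2\le\|\varphi\|^2.
\end{equation}
Now write $z=(u,v)^t$ and $h=(f,g)^t$, so that
$$
u_k'+\lambda_ku_k=f_k-\lambda_kv_k,\qquad v_k'+\lambda_kv_k=g_k.
$$
We apply \eqref{1.scalar} to both equations, and use the Cauchy--Schwarz inequality in $\R^2$ for the first one:
\begin{align*}
K^2\|u_k\|^2&\le\frac K{K+\lambda_k}\bigl(\|f_k\|+\lambda_k\|v_k\|\bigr)^2\le\|f_k\|^2+K\lambda_k\|v_k\|^2,\\
K^2\|v_k\|^2&\le\|g_k\|^2-K\lambda_k\|v_k\|^2.
\end{align*}
Adding the two lines and summing over $k$, we obtain $K^2\|z\|^2\le\|h\|^2$.
\end{proof}

The following variant is needed only for Theorem \ref{Th.main1}.

\begin{prop}\label{Prop.lin1}
Let $K>0$ and $\theta$ be given by \eqref{0.K1}, and let $h=(0,g)^t$. Then Proposition \ref{Prop.lin} holds with $\|z\|$ in \eqref{1.key} replaced by the norm $\|u\|$ of the first component of $z$.
\end{prop}
\begin{proof}
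Again $a<\theta<b$, so only \eqref{1.key} with $\eta=0$ has to be checked. The numbers \eqref{0.K1} satisfy
\begin{equation}\label{1.id1}
(\lambda-\theta)^2-K\lambda=(\lambda-a)(\lambda-b).
\end{equation}
Hence \eqref{1.scalar} holds with $\lambda_k$ in place of $K+\lambda_k$, and this gives $K^2\|u_k\|^2\le K\lambda_k\|v_k\|^2\le\|g_k\|^2$.
\end{proof}

\section{Inertial manifolds and sharpness of the gap condition}\label{s2}
For a globally Lipschitz $\bF$, equation \eqref{0.eq} is globally well-posed by the usual Picard iteration. We denote its solution semigroup by $\bS(t)$. Our definition of an IM is that of \cite{KZ}.

\begin{Def}\label{Def.IM}
A set $\bM\subset\bH$ is an IM for \eqref{0.eq} with the base $P_n\bH$ if

1) $\bS(t)\bM=\bM$ for all $t\ge0$;

2) $\bM=\{p+M(p):\ p\in P_n\bH\}$, where $M:P_n\bH\to Q_n\bH$ is globally Lipschitz;

3) there are an exponent $\gamma>0$ and a monotone function $Q$ such that, for every solution $\xi(t)$, $t\ge0$, some solution $\bar\xi(t)\in\bM$ satisfies
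$$
|\xi(t)-\bar\xi(t)|\le Q(|\xi(0)|)e^{-\gamma t},\qquad t\ge0.
$$
\end{Def}

Properties 2) and 3) will both come from the nonlinear version of \eqref{1.lin}:
\begin{equation}\label{2.jump}
\Dt z+\bA z=N(z)\ \ \text{for }t\ne0,\qquad z(+0)-z(-0)=\eta.
\end{equation}

\begin{lemma}\label{Lem.fix}
Let $N:X\to X$ be Lipschitz with constant $L<K$. Then, for every $\eta\in\bH$, problem \eqref{2.jump} has a unique solution $z_\eta\in X$, and
\begin{equation}\label{2.est}
e^{\theta t}|z_\eta(t)|\le C(\|N(0)\|+|\eta|),\qquad
e^{\theta t}|z_\eta(t)-z_{\eta'}(t)|\le C|\eta-\eta'|,
\end{equation}
where $C$ depends only on $a$, $b$ and $L$.
\end{lemma}
\begin{proof}
By Proposition \ref{Prop.lin}, the solutions are the functions $G*h+G\eta$ for which $h\in X$ is a fixed point of the map $h\mapsto N(G*h+G\eta)$. By \eqref{1.key}, this map is a contraction with constant $L/K$, and its fixed point $h_\eta$ satisfies
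$$
\Bigl(1-\frac LK\Bigr)\|h_\eta\|\le\|N(0)\|+CL|\eta|,\qquad
\Bigl(1-\frac LK\Bigr)\|h_\eta-h_{\eta'}\|\le CL|\eta-\eta'|.
$$
Now \eqref{2.est} follows from \eqref{1.sup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.main}: existence]
Let $L<K$ and let $\chi$ be the indicator function of $\{t<0\}$. Call a solution $\xi:\R\to\bH$ of \eqref{0.eq} \emph{slow} if $\chi\xi\in X$, and put
$$
\bM:=\{\xi(0):\ \xi\text{ is a slow solution}\}.
$$

\emph{Invariance.} Time shifts of slow solutions are slow. Therefore slow solutions stay in $\bM$ for all times, and $\bS(t)\bM=\bM$.

\emph{Graph property.} Given $p\in P_n\bH$, let $z$ solve \eqref{2.jump} with
$$
N(z):=\chi\bF(z),\qquad\eta:=-p.
$$
Lemma \ref{Lem.fix} applies, since $\theta>0$ and so $N(0)=\chi\bF(0)\in X$. For $t>0$ we have $z(t)=e^{-\bA t}z(+0)$. Since $a<\theta<b$, such a function has finite weighted norm on $t>0$ if and only if $P_nz(+0)=0$. Thus $M(p):=z(+0)$ belongs to $Q_n\bH$, and $M$ is globally Lipschitz by \eqref{2.est}.

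The restriction of $z$ to $t<0$, continued forward by $\bS(t)$, is a slow solution. Hence $p+M(p)=z(-0)\in\bM$. Conversely, let $\xi$ be a slow solution with $P_n\xi(0)=p$. The function equal to $\xi(t)$ for $t<0$ and to $e^{-\bA t}Q_n\xi(0)$ for $t>0$ belongs to $X$ and solves the same problem as $z$. By uniqueness, $Q_n\xi(0)=M(p)$. So $\bM$ is the graph of $M$.

\emph{Tracking.} Let $\xi(t)$, $t\ge0$, be any solution of \eqref{0.eq}. Extend it by zero to $t<0$, and let $z$ solve \eqref{2.jump} with
$$
N(z):=\bF(\xi+z)-(1-\chi)\bF(\xi),\qquad\eta:=-\xi(0).
$$
Again $N(0)=\chi\bF(0)$, and $N$ has Lipschitz constant $L$. The jumps of $\xi$ and $z$ cancel, so $\bar\xi:=\xi+z$ solves \eqref{0.eq} on the whole line. It is slow because $\chi\bar\xi=\chi z$. Hence it lies on $\bM$, and \eqref{2.est} gives
$$
|\xi(t)-\bar\xi(t)|\le C\bigl(|\bF(0)|+|\xi(0)|\bigr)e^{-\theta t},\qquad t\ge0.
$$
Thus $\bM$ is an IM with the tracking exponent $\theta$.
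\end{proof}

The sharpness assertion of Theorem \ref{Th.main} is contained in the next proposition. The case $a=b$, where $K=0$, is allowed here.

\begin{prop}\label{Prop.sharp}
Let $\eb:=L-K>0$. Then the linear map
$$
\bF(u,v):=-K(v,u)^t+\eb\,(0,u_ne_{n+1})^t
$$
has norm at most $L$, and no Lipschitz graph over $P_n\bH$ is forward invariant for \eqref{0.eq}.
\end{prop}
\begin{proof}
The norm is at most $K+\eb=L$. Suppose that the graph of a map $M$ with Lipschitz constant $\ell$ is forward invariant. Let $p:=(K+a,\,\theta-a)^te_n$, and let $\xi_1,\xi_2$ be the solutions starting from $p+M(p)$ and $M(0)$. Both stay on the graph, so $w=(u,v)^t:=e^{\theta t}(\xi_1-\xi_2)$ satisfies $|Q_nw|\le\ell|P_nw|$ for $t\ge0$. Its coefficients solve
\begin{equation}\label{2.modes}
\begin{aligned}
u_k'&=(\theta-\lambda_k)u_k-(K+\lambda_k)v_k,\\
v_k'&=(\theta-\lambda_k)v_k-Ku_k+\eb\,\delta_{k,n+1}u_n.
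\end{aligned}
\end{equation}
The equations with $k\le n$ form a closed system. By \eqref{0.id} with $\lambda=a$, the point $p$ is an equilibrium of this system. Hence $P_nw\equiv p$, and $w$ is bounded. On the other hand, $u_n\equiv K+a$, so \eqref{0.id} with $\lambda=b$ gives
\begin{align*}
\frac d{dt}\bigl[(\theta-b)u_{n+1}+(K+b)v_{n+1}\bigr]
&=\bigl[(\theta-b)^2-K(K+b)\bigr]u_{n+1}+\eb(K+b)u_n\\
&=\eb(K+a)(K+b)>0.
\end{align*}
So $w$ is unbounded, a contradiction. This completes the proof of Theorem~\ref{Th.main}.
\end{proof}

\begin{rem}
As in \cite[Proposition 4.4]{KZ}, sharpness refers to the strict violation $L>K$ of the gap condition. Equality cannot be included in general. For instance, if $a=b$ and $L=K=0$, then $\bF$ is constant and $\bA^{-1}\bF+P_n\bH$ is an IM. Like \cite{KZ}, we do not study the borderline case $L=K>0$.
\end{rem}

We finish with the nonlinearities $\bF(u,v)=(0,F(u))^t$.

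\begin{proof}[Proof of Theorem \ref{Th.main1}]
Let $K$ and $\theta$ be given by \eqref{0.K1}, and let $L<K$. The two maps $N$ used in the existence proof now take values in the closed subspace $X_0\subset X$ of functions $(0,g)^t$, and they depend only on the first component of $z$. For such maps the proof of Lemma \ref{Lem.fix} applies with $h\in X_0$ and with Proposition \ref{Prop.lin1} in place of Proposition \ref{Prop.lin}. The rest of the existence proof uses only this lemma and the inequalities $a<\theta<b$, so it is unchanged.

If $\eb:=L-K>0$, take $F(u):=-Ku+\eb u_ne_{n+1}$ and argue as in Proposition \ref{Prop.sharp} with $p:=(a,\,\theta-a)^te_n$. System \eqref{2.modes} holds with $\lambda_k$ in place of $K+\lambda_k$. Identity \eqref{1.id1} with $\lambda=a$ gives $P_nw\equiv p$, so $w$ is bounded. With $\lambda=b$ it gives
$$
\frac d{dt}\bigl[(\theta-b)u_{n+1}+bv_{n+1}\bigr]=\eb ab>0,
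$$
which is again a contradiction.
\end{proof}

\begin{thebibliography}{9}
\bibitem{An} M. Anikushin, \emph{Frequency theorem for parabolic equations and its relation to inertial manifolds theory}, J. Math. Anal. Appl. 505 (2022), 125454; arXiv:2011.12031.

\bibitem{CKZ} V. Chepyzhov, A. Kostianko and S. Zelik, \emph{Inertial manifolds for the hyperbolic relaxation of semilinear parabolic equations}, Discrete Contin. Dyn. Syst. Ser. B 24 (2019), 1115--1142; arXiv:1701.06533.

\bibitem{CLS} S.-N. Chow, K. Lu and G. Sell, \emph{Smoothness of inertial manifolds}, J. Math. Anal. Appl. 169 (1992), 283--312.

\bibitem{KZ} A. Kostianko and S. Zelik, \emph{Kwak transform and inertial manifolds revisited}, J. Dynam. Differential Equations 34 (2022), 2975--2995; arXiv:1911.00698. Statement numbers refer to the arXiv version.

\bibitem{Kwak} M. Kwak, \emph{Finite-dimensional inertial forms for the 2D Navier--Stokes equations}, Indiana Univ. Math. J. 41 (1992), 927--981.

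\bibitem{Mik} M. Miklav\v ci\v c, \emph{A sharp condition for existence of an inertial manifold}, J. Dynam. Differential Equations 3 (1991), 437--456.

\bibitem{Rom} A. Romanov, \emph{Sharp estimates of the dimension of inertial manifolds for nonlinear parabolic equations}, Russian Acad. Sci. Izv. Math. 43 (1994), 31--47.

\bibitem{Sun} X. Sun, \emph{An inertial manifold for a non-self adjoint system}, Honam Math. J. 42 (2020), 821--828.

\bibitem{Z} S. Zelik, \emph{Inertial manifolds and finite-dimensional reduction for dissipative PDEs}, Proc. Roy. Soc. Edinburgh Sect. A 144 (2014), 1245--1327; arXiv:1303.4457.
\end{thebibliography}
\end{document}
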